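\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uT}{\underline{T}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\res}{\mathit{res}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\bZ}{\langle \Z \rangle}
\newcommand{\bZp}{\langle \Z/p \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

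\begin{document}

\title{Independence theorems in $C_{pq}$-Bredon cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Ghosh proved that the $RO(C_{pq})$-graded cohomology groups of orbits are determined by the fixed point dimensions of the grading, and that so are the Mackey functors, outside an explicit set of gradings. We prove both theorems without computing the cohomology, using the maps $z\mapsto z^k$ and the Chinese remainder theorem in the Burnside ring. The proof works for every Abelian group of odd order and all finitely generated coefficients.

Localizing at the prime ideals of the Burnside ring then gives the explicit values, and the freeness theorem for complexes with even cells.
\end{abstract}

\maketitle

\section{Introduction}

The Bredon cohomology of a $G$-space with coefficients in a Mackey functor $\uM$ is graded over the real representation ring $RO(G)$. Its ground ring, for the Burnside ring Mackey functor $\uA$, is $\uH^\ast_G(S^0;\uA)$. For $G=C_p$ this was determined by Stong and Lewis \cite{Lew88}. Their answer in degree $\alpha$ involves only the dimensions $|\alpha|$ and $|\alpha^{C_p}|$, unless both are zero. Basu and Ghosh \cite{BG19} established the corresponding independence theorems for $C_{pq}$, where $p$ and $q$ are distinct odd primes, and later for cyclic groups of odd square-free order \cite{BG20}. In both papers the theorems are read off from a calculation of the cohomology, carried out through many exact sequences and extension problems. The purpose of this paper is to prove them directly.

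\subsection{The independence theorems}
Let $G$ be an Abelian group of odd order, and $\uM$ a $G$-Mackey functor whose values are finitely generated. We prove (Theorem \ref{ind})

\begin{thma}
For each $K\leq G$, the group $H^\alpha_G(G/K;\uM)$ is determined up to isomorphism by the fixed point dimensions of $\alpha$.
\end{thma}

Call $\alpha$ \emph{separated} if any two distinct subgroups $H,K$ with $|\alpha^H|=|\alpha^K|=0$ have different Sylow subgroups at two or more primes. For $G=C_{pq}$, this says that the fixed point dimensions do not both vanish at any of the pairs
$$(e,C_p),\quad (e,C_q),\quad (C_p,G),\quad (C_q,G).$$
We prove (Theorem \ref{indmack})

\begin{thmb}
If $\alpha$ is separated, the Mackey functor $\uH^\alpha_G(S^0;\uM)$ is determined up to isomorphism by the fixed point dimensions of $\alpha$.
\end{thmb}

For $G=C_{pq}$ and $\uM=\uA$, these are exactly Theorems A and B of \cite{BG19}. The idea of the proof is as follows. Suppose $\alpha$ and $\beta$ have the same fixed point dimensions. For a single subgroup $H$, it is easy to write down a stable map $S^\alpha\to S^\beta$ of degree $\pm1$ on $H$-fixed points. Such maps can be patched over pairwise comaximal prime ideals of the Burnside ring $A(G)$. For Theorem A we patch over the primes which see the torsion. For Theorem B we patch over the minimal primes in the support of the cohomology, and separatedness is what makes these comaximal. All we need to know about the cohomology is finite generation and the dimension axiom.

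The ingredients have a history. The prime ideals of $A(G)$ are due to Dress \cite{Dre69}. The stable maps $S^\alpha\to S^\beta$ form an invertible $A(G)$-module by tom Dieck and Petrie \cite{tDP78} (see also \cite{FLM01}), and Proposition \ref{patch} is an elementary way of trivializing this module on part of $\operatorname{Spec}A(G)$. The local equivalences between spheres such as $S^\lambda$ and $S^{\lambda^k}$ are well known (see \cite{HHR15}), and Theorem A is a small step from them. The closest results are those of Angeltveit \cite{Ang21}, who shows that cohomological Mackey functors do not detect $\operatorname{Pic}A(G)$, and of Basu and Dey \cite{BD24}, who express the dependence on $\alpha$ for cyclic groups as a box product with an invertible Mackey functor. Note that $\uA$ is not cohomological. The step we have not found in the literature is the deduction of Theorem B from the support of the cohomology.

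\subsection{Computations of $\uH^\ast_{C_{pq}}(S^0;\uA)$}
Although they are not needed for Theorems A and B, we also derive the explicit values (Theorem \ref{values}). Up to notation, the formulas are those of \cite{BG19,BG20}. Our derivation works one prime at a time, in the spirit of Liu \cite{Liu22}. For separated $\alpha\in RO(C_{pq})$, the Mackey functor has one summand for each line of Table \ref{tab} which applies, and one for each further line obtained by interchanging $p$ and $q$ which applies.

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|}
\hline
Condition on $\alpha$ & Summand & Name in \cite{BG19}\\
\hline
$|\alpha|=0,\ |\alpha^{C_p}|<0,\ |\alpha^{C_q}|<0$ & $\uZ_{e,1}$ & $R_{pq}$\\
$|\alpha|=0,\ |\alpha^{C_p}|>0,\ |\alpha^{C_q}|<0$ & $\uZ_{e,p}$ & $\mathcal K_pL_p$\\
$|\alpha|=0,\ |\alpha^{C_p}|>0,\ |\alpha^{C_q}|>0$ & $\uZ_{e,pq}$ & $L_{pq}$\\
$|\alpha^{C_p}|=0,\ |\alpha^{G}|<0$ & $\uZ_{C_p,1}$ & $\mathcal K_p\bZ$\\
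$|\alpha^{C_p}|=0,\ |\alpha^{G}|>0$ & $\uZ_{C_p,q}$ & $\mathcal C_p\bZ$\\
$|\alpha^{G}|=0$ & $\uZ_{G,1}$ & $\langle\bZ\rangle$\\
$|\alpha|>0>|\alpha^{C_p}|$ even, or $|\alpha|<0,\ |\alpha^{C_p}|>1$ odd & $\uT_{e,p}$ & $\mathcal K_p\bZp\cong\mathcal C_p\bZp$\\
$|\alpha^{C_q}|>0>|\alpha^{G}|$ even, or $|\alpha^{C_q}|<0,\ |\alpha^{G}|>1$ odd & $\uT_{C_q,p}$ & $\langle\bZp\rangle$\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{Summands of $\uH^\alpha_G(S^0;\uA)$ for $G=C_{pq}$ and $\alpha$ separated.}
\label{tab}
\end{table}

\subsection{Freeness theorems}
Lewis \cite{Lew88} showed that a $C_p$-complex with even cells, attached in a suitable order, has free cohomology. This was extended in \cite{BG19,BG20}, using a relation $W\ll V$ recalled in Definition \ref{ll}. We recover the extension (see Theorem \ref{free} for the finiteness condition).

\begin{thmc}
Let $G$ be cyclic of odd square-free order, and let $X$ be a $G$-cell complex of finite type with even cells. Assume that $W\ll V$ whenever a cell modelled on $W$ precedes one modelled on $V$. Then $\uH^\ast_G(X_+;\uA)$ is free, with one generator for each cell.
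\end{thmc}

\subsection{Organization of the paper}
Section \ref{prelim} collects what we need about representations and the Burnside ring. Theorems A and B are proved in Section \ref{indep}. The explicit values are found in Section \ref{comp}, and Theorem C is deduced from them in Section \ref{freeness}.

\medskip
\noindent{\bf Notation.} The group $G$ is Abelian of odd order $n$. We write $|\alpha^H|$ for the real dimension of the $H$-fixed part of $\alpha\in RO(G)$, and abbreviate
$$\uH^\alpha=\uH^\alpha_G(S^0;\uM)=\underline{\pi}_0(S^\alpha\wedge H\uM),\qquad \text{so that}\quad \uH^\alpha(G/K)=H^\alpha_G(G/K;\uM).$$

\section{Preliminaries}\label{prelim}

We use the following standard facts about $G$-spectra \cite{LMS86,May96}. The endomorphism ring of each sphere $S^\alpha$ is the Burnside ring $A(G)$. This ring acts on all groups of stable maps, and composition is bilinear over it. The geometric fixed point functors $\Phi^H$ are additive, preserve smash products and telescopes, and extend $X\mapsto X^H$ on based $G$-spaces. Together they detect equivalences. For $a\in A(G)$, the degree of $\Phi^H a$ is the mark $\phi_H(a)$, where $\phi_H:A(G)\to\Z$ is the ring homomorphism counting $H$-fixed points.

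In particular $\uH^\alpha$ is a Mackey functor of $A(G)$-modules. Its values are finitely generated Abelian groups, since those of $\uM$ are and $G/K_+\wedge S^{-\alpha}$ is a finite $G$-spectrum.

\subsection{Representations}
As $n$ is odd, $RO(G)$ is generated by the trivial representation and the non-trivial characters $\lambda:G\to S^1$, viewed as real planes. For $j\geq1$ there is a $G$-map
$$\psi_j:S^\lambda\to S^{\lambda^j},\qquad z\mapsto z^j .$$
On $H$-fixed points, it is a self-map of $S^2$ of degree $j$ if $\lambda|_H=1$, and it is the identity of $S^0$ if $\lambda^j|_H\neq1$.

\begin{lemma}\label{swap}
If $\alpha$ and $\beta$ have the same fixed point dimensions, then $\beta-\alpha$ is a sum of terms $\lambda^k-\lambda$ with $k\geq 1$ prime to $n$.
\end{lemma}

\begin{proof}
Two characters have the same kernel exactly when they are of the form $\lambda,\lambda^k$ with $k$ prime to $n$. So, modulo such terms, $\beta-\alpha=m+\sum m_i\lambda_i$ where the $\lambda_i$ have distinct proper kernels. Taking $G$-fixed points gives $m=0$. If some $m_i\neq0$, choose one for which $\ker\lambda_i$ is maximal. The fixed point dimension at this subgroup is then $2m_i\neq0$, a contradiction.
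\end{proof}

\subsection{Prime ideals of the Burnside ring}
Let $\fp_H=\ker\phi_H$. The marks are jointly injective, so every prime ideal of $A(G)$ contains some $\fp_H$. As $A(G)/\fp_H=\Z$, such a prime is either $\fp_H$ or a maximal ideal $\fp_H+(\ell)$ for a prime number $\ell$.

\begin{lemma}\label{sylow}
If $H$ and $K$ have different Sylow $\ell$-subgroups, then $\fp_H+\fp_K$ contains a power of $\ell$.
\end{lemma}

\begin{proof}
Denote the Sylow subgroups by $H_\ell$ and $K_\ell$, and suppose $K_\ell\not\subseteq H_\ell$. Let $J$ be generated by $H_\ell$ and all elements of $G$ of order prime to $\ell$. Then $J$ contains $H$ but not $K$, and its index is a power $\ell^r$. Hence $[G/J]\in\fp_K$ and $\ell^r-[G/J]\in\fp_H$.
\end{proof}

\subsection{Localization}
For a prime ideal $\fq$, let $X_\fq$ be the telescope which inverts $A(G)\setminus\fq$ on a $G$-spectrum $X$. Write $\alpha\sim_\fq\beta$ if $S^\alpha_\fq\simeq S^\beta_\fq$. As $(X\wedge Y)_\fq\simeq X_\fq\wedge Y$, this relation respects sums and differences, and implies $\uH^\alpha_\fq\cong\uH^\beta_\fq$.

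\begin{lemma}\label{local}
Let $f:S^\alpha\to S^\beta$. Suppose that whenever $\fp_K\subseteq\fq$, we have $|\alpha^K|=|\beta^K|$ and $\deg\Phi^Kf\notin\fq$. Then $\alpha\sim_\fq\beta$.
\end{lemma}

\begin{proof}
The map $\Phi^K(f_\fq)$ is obtained from $\Phi^Kf$ by inverting the integers $\phi_K(a)$ for $a\notin\fq$. These include $0$ if $\fp_K\not\subseteq\fq$, and include $\deg\Phi^Kf$ otherwise. So every $\Phi^K(f_\fq)$ is an equivalence.
\end{proof}

\begin{lemma}\label{support}
Let $\fq\supseteq\fp_H$ be a prime ideal with $n\notin\fq$, for example $\fq=\fp_H$. Then $\uH^\alpha_\fq\cong\uM_\fq$ if $|\alpha^H|=0$, and $\uH^\alpha_\fq=0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{sylow}, $\fp_K\subseteq\fq$ only for $K=H$. Apply Lemma \ref{local} to the inclusion $S^0\to S^\lambda$ if $\lambda|_H\neq1$, and to $\psi_n:S^\lambda\to S^2$ if $\lambda|_H=1$. In both cases $\lambda\sim_\fq|\lambda^H|$. Hence $\alpha$ is equivalent to the integer $|\alpha^H|$, and the dimension axiom applies.
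\end{proof}

\section{The independence theorems}\label{indep}

Throughout this section $\alpha,\beta\in RO(G)$ have the same fixed point dimensions. For stable maps $f:S^\alpha\to S^\beta$ and $g:S^\beta\to S^\alpha$, the composites $gf$ and $fg$ are elements of $A(G)$. The induced maps of Mackey functors $g_\ast f_\ast$ on $\uH^\alpha$ and $f_\ast g_\ast$ on $\uH^\beta$ are multiplication by these elements.

\begin{prop}\label{patch}
Given pairwise comaximal prime ideals $\fq_1,\dots,\fq_r$ of $A(G)$, there are maps $f:S^\alpha\to S^\beta$ and $g:S^\beta\to S^\alpha$ with $gf\equiv fg\equiv1\pmod{\fq_i}$ for all $i$.
\end{prop}

\begin{proof}
We first fix a subgroup $H$, and find $f$ such that $\Phi^Hf$ is an equivalence. Such maps can be composed and smashed with spheres, so by Lemma \ref{swap} we may take $\alpha=\lambda$ and $\beta=\lambda^k$ with $k$ prime to $n$. If $\lambda|_H\neq1$, take $f=\psi_k$. If $\lambda|_H=1$, note that $\psi_k$ and $\psi_{k+n}$ both map $S^\lambda$ to $S^{\lambda^k}$, with coprime degrees $k$ and $k+n$ on $H$-fixed points. An integer combination of them has degree $1$ there.

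By symmetry there is such a map $g$ in the other direction. After changing its sign if necessary, $\Phi^Hg$ is inverse to $\Phi^Hf$, so that $gf\equiv fg\equiv1\pmod{\fp_H}$.

Each $\fq_i$ contains some $\fp_H$, so we have $f_i,g_i$ with $g_if_i\equiv f_ig_i\equiv 1\pmod{\fq_i}$. By the Chinese remainder theorem, choose $c_i\in A(G)$ with $c_i\equiv\delta_{ij}\pmod{\fq_j}$. Then $f=\sum c_if_i$ and $g=\sum c_ig_i$ are as required.
\end{proof}

\begin{theorem}\label{ind}
For every $K\leq G$, the groups $\uH^\alpha(G/K)$ and $\uH^\beta(G/K)$ are isomorphic.
\end{theorem}

\begin{proof}
Let $N\geq2$ annihilate the torsion in both groups. Apply Proposition \ref{patch} to the finitely many maximal ideals containing $N$. Then $gf$ and $fg$ are units modulo $N$, so $f_\ast$ is an isomorphism on torsion subgroups. Their marks are $1$ modulo a prime factor of $N$, hence non-zero, so they are also units of $A(G)\otimes\mathbb Q\cong\prod_H\mathbb Q$. Thus the two finitely generated groups have the same rank and the same torsion.
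\end{proof}

\begin{theorem}\label{indmack}
If $\alpha$ is separated, the Mackey functors $\uH^\alpha$ and $\uH^\beta$ are isomorphic.
\end{theorem}

\begin{proof}
Let $I\subseteq A(G)$ be the annihilator of $\uH^\alpha\oplus\uH^\beta$, and let $\fq_1,\dots,\fq_r$ be the minimal primes over $I$. We claim that they are pairwise comaximal. None contains another, so this is clear for a pair in which one is maximal. Any other pair has the form $\fp_H,\fp_K$ with $H\neq K$. By finite generation, $\uH^\alpha\oplus\uH^\beta$ has non-zero localization at each prime containing $I$. So $|\alpha^H|=|\alpha^K|=0$ by Lemma \ref{support}. As $\alpha$ is separated, Lemma \ref{sylow} puts powers of two different prime numbers in $\fp_H+\fp_K$, which proves the claim.

Take $f$ and $g$ from Proposition \ref{patch}. Then $gf-1$ and $fg-1$ lie in $\bigcap\fq_i=\sqrt I$, so $gf$ and $fg$ are units modulo $I$. Therefore $f_\ast:\uH^\alpha\to\uH^\beta$ is an isomorphism.
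\end{proof}

This completes the proof of Theorems A and B.

\section{Computations of $\uH^\alpha_G(S^0;\uA)$}\label{comp}

From now on $G$ is cyclic of odd square-free order $n$, and $\uM=\uA$. All the fixed point dimensions of $\alpha$ have the same parity, and we call $\alpha$ even or odd accordingly.

\subsection{Some Mackey functors}
For $H\leq G$, let $\uZ_H$ have the value $\Z$ at $G/K$ if $K\supseteq H$, and $0$ otherwise. Between non-zero values, restrictions and conjugations are the identity, and transfers multiply by the index. For $d$ dividing $[G:H]$, let $\uZ_{H,d}\subseteq\uZ_H$ have the value $\gcd(d,[K:H])\Z$ at $K\supseteq H$. For a prime $p$ dividing $[G:H]$, put $\uT_{H,p}=\uZ_H/\uZ_{H,p}$. This has the value $\Z/p$ if $K\supseteq HC_p$, and $0$ otherwise. For the group $C_p$, the functors $\uZ_e$, $\uZ_{e,p}$, $\uZ_{C_p}$, $\uT_{e,p}$ are called $R$, $L$, $\bZ$, $\bZp$ in \cite{Lew88}.

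The table of marks is triangular, with diagonal entries dividing the order of the group. So for a prime $\ell\nmid n$ the marks give
\begin{equation}\label{marks}
\uA_{(\ell)}\cong\bigoplus_{H\leq G}(\uZ_H)_{(\ell)},
\end{equation}
where the summand indexed by $H$ is the localization at $\fp_H+(\ell)$.

\subsection{The local computation}
Let $\eta$ be a faithful character of $C_p$. For integers $t$ and $s=t+2k$, put $\uN(s,t)=\uH^{t+k\eta}_{C_p}(S^0;\uA)$. The following is the easy part of the calculation of Stong and Lewis \cite{Lew88}.

\begin{lemma}\label{Cp}
We have
$$\uN(s,t)\cong\begin{cases}
\uA & \text{if } s=t=0,\\
R & \text{if } s=0,\ t<0,\\
L & \text{if } s=0,\ t>0,\\
\bZ & \text{if } s\neq0,\ t=0,\\
\bZp & \text{if } s>0>t \text{ are even, or } s<0,\ t>1\text{ are odd},\\
0 & \text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
The case $k=0$ is the dimension axiom. Otherwise we want the reduced homology of $S^{k\eta}$ in degree $-t$ if $k>0$, and the reduced cohomology of $S^{|k|\eta}$ in degree $t$ if $k<0$. Besides its base point, this sphere has a fixed $0$-cell and one free cell in each dimension $1,\dots,2|k|$. Its chain complex is
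$$\uA\longleftarrow\uE\xleftarrow{1-\sigma}\uE\xleftarrow{\sum\sigma^i}\uE\longleftarrow\cdots\xleftarrow{1-\sigma}\uE,$$
where $\uE$ is represented by $C_p/e$ and $\sigma$ generates $C_p$. At level $C_p/e$ the only (co)homology is $\Z$ in degree $2|k|$. At level $C_p/C_p$ the chains and cochains are
$$\Z^2\xleftarrow{\tr}\Z\xleftarrow{0}\Z\xleftarrow{p}\cdots\xleftarrow{0}\Z,\qquad
\Z^2\xrightarrow{\res}\Z\xrightarrow{0}\Z\xrightarrow{p}\cdots\xrightarrow{0}\Z,$$
with $\tr$ split injective and $\res$ surjective. This gives the result below the top degree. In the top degree, the kernel of $1-\sigma$ on $\uE$ is $R$ and its cokernel is $L$.
\end{proof}

Fix $p\mid n$ and write $G=C_p\times Q$. Subgroups of $G$ are products, so the levelwise tensor product of a $C_p$-Mackey functor and a $Q$-Mackey functor is a $G$-Mackey functor. For example, $\uA=\uA_{C_p}\otimes\uA_Q$. By \eqref{marks} for $Q$, the ring $A(G)_{(p)}$ is a product of copies of the local ring $A(C_p)_{(p)}$, one for each $H\leq Q$. The corresponding maximal ideals are $\fp_H+(p)=\fp_{HC_p}+(p)$.

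\begin{prop}\label{atp}
For $H\leq Q$ and $\fm=\fp_H+(p)$, we have
$$\uH^\alpha_\fm\cong\big(\uN(|\alpha^H|,|\alpha^{HC_p}|)\otimes\uZ_H\big)_{(p)},$$
where $\uZ_H$ is formed for the group $Q$.
\end{prop}

\begin{proof}
View $\eta$ as a character of $G$ with kernel $Q$. By Lemma \ref{sylow}, only the subgroups $H$ and $HC_p$ enter into Lemma \ref{local}. If $\lambda|_H\neq1$, the inclusion $S^0\to S^\lambda$ gives $\lambda\sim_\fm0$. If $\lambda|_H=1$, choose a positive multiple $j$ of $|Q|$, prime to $p$, with $\lambda^j\in\{1,\eta\}$. Then $\psi_j$ gives $\lambda\sim_\fm2$ or $\lambda\sim_\fm\eta$. These replacements preserve the fixed point dimensions at $H$ and $HC_p$. Hence $\alpha\sim_\fm t+k\eta$, where $t=|\alpha^{HC_p}|$ and $s=t+2k=|\alpha^H|$.

The cellular chains and cochains of $S^{|k|\eta}$ over $G$ are those over $C_p$ tensored with the levelwise free functor $\uA_Q$. So $\uH^{t+k\eta}\cong\uN(s,t)\otimes\uA_Q$. Now localize, using \eqref{marks} for $Q$.
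\end{proof}

\subsection{The values}
Call $(H,p)$ a \emph{torsion pair} for $\alpha$ if $p$ divides $[G:H]$, and either
$$\alpha\text{ is even and }|\alpha^H|>0>|\alpha^{HC_p}|,\quad\text{or}\quad\alpha\text{ is odd, }|\alpha^H|<0\text{ and }|\alpha^{HC_p}|>1.$$
Let $d(H)$ be the product of the primes $p$ dividing $[G:H]$ for which $|\alpha^{HC_p}|>0$.

\begin{theorem}\label{values}
a) For every $\alpha$, the group $\uH^\alpha(G/K)$ is a direct sum of one copy of $\Z$ for each $H\leq K$ with $|\alpha^H|=0$, and one copy of $\Z/p$ for each torsion pair $(H,p)$ with $HC_p\leq K$.

b) If $\alpha$ is separated, then
$$\uH^\alpha\cong\bigoplus_{|\alpha^H|=0}\uZ_{H,d(H)}\ \oplus\bigoplus_{\text{torsion pairs }(H,p)}\uT_{H,p}.$$
\end{theorem}

\begin{proof}
For a prime $\ell$, the functor $\uH^\alpha_{(\ell)}$ is the sum of its localizations at the maximal ideals containing $\ell$. For $\ell\nmid n$, Lemma \ref{support} and \eqref{marks} identify it with the sum of the $(\uZ_H)_{(\ell)}$ over those $H$ with $|\alpha^H|=0$. This gives the rank, and shows that there is no $\ell$-torsion. The $p$-torsion for $p\mid n$ is given by Proposition \ref{atp} and Lemma \ref{Cp}. This proves a).

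For b), the minimal primes over the annihilator of $\uH^\alpha$ are pairwise comaximal, as in the proof of Theorem \ref{indmack}. So $\uH^\alpha$ is a direct sum, with one summand killed by a power of each of them. The maximal ideals among them are those at which the localization is finite and non-zero. By the local formulas, these correspond to the torsion pairs, and the summands are $\bZp\otimes\uZ_H=\uT_{H,p}$. By Lemma \ref{support}, the remaining primes are the $\fp_H$ with $|\alpha^H|=0$.

Let $\uP$ be the summand belonging to such a $\fp_H$, and let $d=d(H)$. Then $\uP_{(\ell)}$ is the localization of $\uH^\alpha$ at $\fp_H+(\ell)$. For $\ell\nmid n$, this is $(\uZ_H)_{(\ell)}$. For $\ell\mid n$, separatedness means that the factor $\uN$ in Proposition \ref{atp} is $\bZ$ if $\ell$ divides $|H|$, is $L$ if $\ell$ divides $d$, and is $R$ otherwise. In every case $\uP_{(\ell)}\cong(\uZ_{H,d})_{(\ell)}$.

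It follows that $\uP(G/K)=0$ unless $K\supseteq H$. In that case it is infinite cyclic with trivial conjugation action, and $\res^K_H$ embeds it in $\uP(G/H)\cong\Z$ with index $\gcd(d,[K:H])$. These embeddings commute with restrictions. They commute with transfers because $\res^{K'}_K\tr^{K'}_K=[K':K]$ on $\uP$. So they define an isomorphism $\uP\cong\uZ_{H,d}$.
\end{proof}

\begin{remark}
For $G=C_{pq}$, part b) is Table \ref{tab}. It agrees with Tables 1--4 in the arXiv version of \cite{BG19}, apart from a misprint there. For $|\alpha|>0$ even, $|\alpha^{C_p}|>0$, $|\alpha^{C_q}|<0$ and $|\alpha^G|<0$, the summand $\langle\bZp\rangle$ should be $\langle\langle\Z/q\rangle\rangle$, as in the body of that paper.
\end{remark}

\section{Freeness theorem}\label{freeness}

We consider $G$-spaces $X=\bigcup X_m$ in which $X_0$ is a finite $G$-set, and $X_{m+1}$ is obtained from $X_m$ by attaching finitely many cells $G\times_KD(V)$. Here $V$ is a representation of $G$, and the cell is \emph{even} if $V$ is. The orbits in $X_0$ count as cells with $V=0$.

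\begin{defn}[\cite{BG19}]\label{ll}
We write $W\ll V$ if there are no subgroups $H\leq K$ with $|W^H|<|V^H|$ and $|W^K|>|V^K|$.
\end{defn}

\begin{lemma}\label{vanish}
If $W$ and $V$ are even and $W\ll V$, then $\uH^{W+1-V}=0$.
\end{lemma}

\begin{proof}
The grading is odd, so none of its fixed point dimensions is zero. A torsion pair would give $|W^H|<|V^H|$ and $|W^{HC_p}|>|V^{HC_p}|$. Now apply Theorem \ref{values} a).
\end{proof}

The deduction of freeness from such a vanishing statement follows \cite{Lew88,BG19}.

\begin{theorem}\label{free}
Let $X$ have even cells $c=G\times_{K_c}D(V_c)$, with $V_b\ll V_c$ whenever $b$ is attached at an earlier stage than $c$. Then, as $\uH^\ast_G(S^0)$-modules,
$$\uH^\ast_G(X_+)\cong\prod_c\uH^{\ast-V_c}_G({G/K_c}_+).$$
Suppose also that $X$ is of finite type, meaning that for each $N$ only finitely many cells have $|V_c^{K_c}|\leq N$. Then the product is a direct sum, so the cohomology is free.
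\end{theorem}

\begin{proof}
We work with modules over the ring spectrum $H\uA$. Put $F_c=H\uA\wedge{G/K_c}_+\wedge S^{V_c}$, and assume inductively that $H\uA\wedge{X_m}_+$ is the wedge of the $F_b$ over the cells of $X_m$. For a new cell $c$, the boundary map $F_c\to\Sigma H\uA\wedge{X_m}_+$ has components $F_c\to\Sigma F_b$. Since orbits are self-dual, these lie in the groups
$$\uH^{V_b+1-V_c}(G/K_b\times G/K_c),$$
which vanish by Lemma \ref{vanish}. So the splitting extends over $X_{m+1}$. In the colimit, $H\uA\wedge X_+\simeq\bigvee_cF_c$, and taking module maps into $H\uA$ gives the product formula.

In degree $\alpha$, the values of the factor indexed by $c$ are sums of groups $\uH^{\alpha-V_c}(G/K)$ with $K\leq K_c$. If $|V_c^{K_c}|>\max_H|\alpha^H|$, then $|(\alpha-V_c)^H|<0$ for all $H\leq K_c$, and these groups vanish by Theorem \ref{values} a). For $X$ of finite type, this leaves finitely many factors in each degree.
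\end{proof}

\begin{remark}
The finiteness hypothesis in \cite{BG19} has to be read one subgroup at a time: for each $H$ and $N$, only finitely many cells have $|V_c^H|\leq N$. This is how it is used there, and it implies ours. It is not enough to ask that $|V_c|\to\infty$. For a faithful character $\xi$ of $C_{pq}$, the degree zero cohomology of $\bigvee_{k\geq1}S^{k\xi}$ is an infinite product of non-zero groups. It is uncountable, whereas the direct sum is countable.
\end{remark}

\end{document}
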